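# The maximal domain of the Wirthmüller isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that every geometric functor has a Wirthmüller isomorphism on the localizing ideal generated by its relatively compact objects. We prove the isomorphism on a larger ideal, which can be nonzero when Sanders' ideal is zero. The new ideal is the largest possible one for countable categories and for separated finite-type morphisms of noetherian schemes, where we compute it. We also compute Sanders' compactness locus for every homomorphism of compact Lie groups.

## 1. Introduction

Let $f^*:\mathcal D\to\mathcal C$ be a geometric functor, that is, a coproduct-preserving tensor-triangulated functor between rigidly-compactly generated categories. It has adjoints $f^*\dashv f_*\dashv f^!$. Put $\omega=f^!\mathbb 1$. We write $[a,b]$ for the internal hom and $a^\vee=[a,\mathbb 1]$.

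The map $\tau_d:f_*(f^*d\otimes\omega)\cong d\otimes f_*\omega\to d$ has adjoints
$$\psi_d:f^*d\otimes\omega\to f^!d,\qquad \psi_d^{\rm ad}:f^*d\to[\omega,f^!d].$$
Composition with $\psi^{\rm ad}_d$ gives the *Wirthmüller map*
$$w_{x,d}:\mathcal C(x,f^*d)\to\mathcal D(f_*(x\otimes\omega),d),\qquad g\mapsto\tau_d\circ f_*(g\otimes\omega).$$

### Known results

Balmer, Dell'Ambrogio and Sanders [BDS] showed that these maps are invertible when $f_*$ preserves compact objects. For arbitrary $f^*$, Sanders introduced
$$\mathcal A_f=\{x\in\mathcal C^c: f_*(x\otimes y)\in\mathcal D^c\text{ for all }y\in\mathcal C^c\}.$$
Its support $Z_f$ is the *compactness locus*. His main theorem [S, Thm 1.4] says that the colocalization $\Gamma:\mathcal C\to\operatorname{Loc}(\mathcal A_f)$ has the following properties.

- **(a)** $\Gamma f^!$ has a right adjoint.
- **(b)** $\Gamma\psi$ is invertible.
- **(c)** $\Gamma\psi^{\rm ad}$ is invertible.
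- **(d)** $\Gamma f^*$ has left adjoint $f_*(-\otimes\omega)$, via $w$.

For inflation this gives the Adams isomorphism. Sanders computed $Z_f$ for inflation between finite groups [S, Thm 6.2] and for separated finite-type morphisms of noetherian schemes [S, Thm 7.13].

Since then, Hu, Kriz and Somberg [HKS] have studied further equivariant adjoints. Cnossen, Lenz and Linskens [CLL] proved abstract Adams isomorphisms for finite groups. Peirce and Williamson [PW] proved Grothendieck duality on a canonical subcategory for proxy-small geometric functors. To my knowledge, $\operatorname{Loc}(\mathcal A_f)$ has remained the largest ideal on which the Wirthmüller isomorphism was known for an arbitrary geometric functor.

### New results

Define
$$\mathcal W_f=\{x\in\mathcal C:\ d\mapsto x\otimes f^!d\text{ preserves coproducts}\}.$$
Consider three conditions on a localizing ideal $\mathcal B\subseteq\mathcal C$.

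- **(G)** $x\otimes\psi_d$ is invertible for all $x\in\mathcal B$ and $d\in\mathcal D$.
- **(W)** $w_{x,d}$ is bijective for all $x\in\mathcal B$ and $d\in\mathcal D$.
- **(L)** $\mathcal C(x,f^*-)$ is corepresentable for all $x\in\mathcal B$.

If $\mathcal B\hookrightarrow\mathcal C$ has a right adjoint $\Gamma$, then (W) is equivalent to each of (c) and (d), while (L) says only that $\Gamma f^*$ has some left adjoint.

The ideal $\mathcal B$ is *smashing* if $\Gamma=e\otimes-$ for an idempotent $e\to\mathbb 1$. An example is $\operatorname{Loc}(\mathcal A_f)$. For a smashing ideal, (G) is (b), and by Brown representability (a) says that $e\in\mathcal W_f$.

**Theorem A.** *Let $f^*$ be any geometric functor.*

1. *$\mathcal W_f$ is the largest localizing ideal satisfying (G). Its inclusion has a right adjoint $\Gamma$, and $\mathcal W_f\cap\mathcal C^c=\mathcal A_f$.*
2. *$\mathcal W_f$ satisfies (W). Thus $f_*(-\otimes\omega):\mathcal W_f\to\mathcal D$ is left adjoint to $\Gamma f^*$.*
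3. *For a smashing ideal, (G), (W) and (L) are equivalent. There is a largest smashing ideal $\mathcal S_f\subseteq\mathcal W_f$. All of (a)–(d) hold on $\mathcal S_f$, and each fails on every smashing ideal not contained in $\mathcal S_f$.*
4. *If $\mathcal C^c$ and $\mathcal D^c$ are equivalent to countable categories, then $\mathcal W_f$ is the largest localizing ideal satisfying (W).*

Both inclusions $\operatorname{Loc}(\mathcal A_f)\subseteq\mathcal S_f\subseteq\mathcal W_f$ can be strict (§4.3). Part 4 applies, for example, to the equivariant stable homotopy categories of compact Lie groups.

For schemes, even (L) characterizes $\mathcal W_f$. Put $\operatorname{supp}x=\{\xi:x\otimes k(\xi)\ne0\}$.

**Theorem B.** *Let $f:X\to Y$ be a separated finite-type morphism of noetherian schemes, with derived pullback $f^*:D_{qc}(Y)\to D_{qc}(X)$. Let $U_f$ be the open set of points $\xi$ such that $\mathcal O_{X,\xi}$ has finite flat dimension over $\mathcal O_{Y,f(\xi)}$. Put*
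$$V_f=\{\xi\in U_f:\ \overline{\{\xi\}}\text{ is proper over }Y\}.$$
*Then $\mathcal W_f=\{x:\operatorname{supp}x\subseteq V_f\}$. For every localizing ideal $\mathcal B$, each of (G), (W), (L) is equivalent to $\mathcal B\subseteq\mathcal W_f$.*

By comparison, $\xi\in Z_f$ requires that the whole closure $\overline{\{\xi\}}$ lie in $U_f$ and be proper. For proper $f$, the Wirthmüller isomorphism therefore extends from the largest specialization-closed subset of $U_f$ to all of $U_f$, and no further.

The last theorem removes the restriction to finite groups in [S, Thm 6.2]. For a compact Lie group $H$, let $Z_H$ be the identity component of the centre of the identity component $H_0$. Let $O^p(H)$ be the smallest open normal subgroup of $p$-power index. Put
$$R_p(H)=\bigcap\{F\le O^p(H)\text{ closed}:\ FZ_H=O^p(H)\}.$$
For finite $H$ this is $O^p(H)$. For connected $H$ it is $[H,H]$.

**Theorem C.** *Let $\alpha:G\to Q$ be a homomorphism of compact Lie groups with kernel $N$, inducing $\alpha^*:\mathrm{SH}(Q)\to\mathrm{SH}(G)$. A compact $G$-spectrum $X$ lies in $\mathcal A_\alpha$ if and only if, for all closed $H\le G$ and all primes $p$,*
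$$H_*(\Phi^HX;\mathbb F_p)\ne0\ \Longrightarrow\ N\cap H\subseteq R_p(H).\tag{1}$$
*In the notation of [S], for $2\le n\le\infty$ the prime $\mathcal P(H,p,n)$ lies in $Z_\alpha$ if and only if $N\cap H\subseteq R_p(H)$. The rational prime $\mathcal P(H,1)$ lies in $Z_\alpha$ if and only if this holds for every $p$.*

I do not claim that (W) implies (G) outside the cases stated. I also do not determine whether $\mathcal W_\alpha$ is larger than $\operatorname{Loc}(\mathcal A_\alpha)$.

The method for Theorem A is to replace compact objects by maps that factor through compact objects. This follows Krause's treatment of smashing subcategories [K]; the same device underlies the theory of dualizable categories.

## 2. Proof of Theorem A(1) and A(2)

From [BDS] we use the projection formula, the isomorphism $f_*[a,f^!d]\cong[f_*a,d]$, and the invertibility of $\psi_d$ for compact $d$. We also use two standard facts.

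**(F1)** A coproduct-preserving homological functor $H$ to abelian groups satisfies $H(x)=\operatorname{colim}_{c\to x}H(c)$. The colimit is filtered and runs over maps from compact objects [K].

**(F2)** The kernel of $-\otimes K$ is generated by a set, for every object $K$ [IK, §2]. The inclusion of a localizing subcategory generated by a set has a right adjoint [N3].

Call a map *compact* if it factors through a compact object. For $c\in\mathcal C^c$ put $Mc=f_*(c^\vee)$. Call a map $\phi:c\to c'$ in $\mathcal C^c$ *small* if $M\phi:Mc'\to Mc$ is compact.

For $x\in\mathcal C$ define a homological functor on $\mathcal D$ by $h_x(d)=\mathcal C(\mathbb 1,x\otimes f^!d)$. By (F1) and adjunction,
$$h_x(d)=\operatorname{colim}_{c\to x}\mathcal D(Mc,d).\tag{2}$$

**Lemma 1.** *The following conditions on $x\in\mathcal C$ are equivalent.*

1. *$h_x$ preserves coproducts.*
2. *For every $c\in\mathcal C^c$, each element of $h_x(Mc)$ comes from $h_x(t)$ for some map $t\to Mc$ with $t$ compact.*
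3. *Every map $c\to x$ with $c$ compact factors as a small map $c\to c'$ followed by a map $c'\to x$.*

*Proof.* Condition 1 implies condition 2 by (F1).

Assume condition 2 and let $c\to x$ be given. In (2), the class of $\mathrm{id}_{Mc}$ equals the class of a compact map $Mc_1\to t\to Mc$ for some $c_1\to x$. The two become equal at some stage $c'\to x$ of the filtered colimit. The resulting map $c\to c'$ is small.

Assume condition 3. By (2), every element of $h_x(\coprod d_i)$ is represented by a compact map, which factors through a finite subcoproduct. Thus $\bigoplus h_x(d_i)\to h_x(\coprod d_i)$ is onto. The projections to the $d_i$ show that it is injective. ∎

Call such an object *tame*. By condition 1 and the five lemma, tame objects form a localizing subcategory. Testing against compact generators gives
$$x\in\mathcal W_f\iff x\otimes y\text{ is tame for all }y\in\mathcal C^c.\tag{3}$$

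**Proof of A(1).** The source of $x\otimes\psi_d$ preserves coproducts in $d$, and $\psi_d$ is invertible for compact $d$. Apply (F1) after mapping in compact objects. It shows that $x\in\mathcal W_f$ if and only if $x\otimes\psi_d$ is invertible for all $d$. So $\mathcal W_f$ is a localizing ideal, and it is the largest one satisfying (G).

Let $K=\coprod_c\operatorname{cone}(\psi_{Mc})$, where $c$ runs over a skeleton of $\mathcal C^c$. Clearly $\mathcal W_f\otimes K=0$. Conversely, if $x\otimes K=0$ and $y$ is compact, then
$$h_{x\otimes y}(Mc)\cong\mathcal C(\mathbb 1,x\otimes y\otimes f^*Mc\otimes\omega).$$
By (F1) and naturality of $\psi$, the object $x\otimes y$ satisfies condition 2 of Lemma 1. Hence $\mathcal W_f=\ker(-\otimes K)$, and (F2) gives the right adjoint.

Finally, a compact object $c$ is tame exactly when $Mc$ is compact. Since the thick ideal $\mathcal A_f$ is closed under duals, (3) gives $\mathcal W_f\cap\mathcal C^c=\mathcal A_f$. This last equality is [S, Lemma 4.9]. ∎

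Write $Tx=f_*(x\otimes\omega)$. For $m,d\in\mathcal D$, evaluation defines a natural map
$$\beta_{m,d}:\mathcal D(\mathbb 1,m\otimes d)\to\mathcal D(m^\vee,d).$$
It is bijective when $m$ is compact.

**Lemma 2.** *For compact $c$, the natural isomorphisms $\mathcal C(c,f^*d)\cong\mathcal D(\mathbb 1,Mc\otimes d)$ and $Tc\cong f_*[c^\vee,\omega]\cong(Mc)^\vee$ identify $w_{c,d}$ with $\beta_{Mc,d}$.*

*Proof.* The second isomorphism is adjoint to the pairing
$$Tc\otimes Mc\to f_*(c\otimes\omega\otimes c^\vee)\to f_*\omega\to\mathbb 1,$$
whose first arrow is the lax monoidal structure of $f_*$.

Let $g:c\to f^*d$ correspond to $\tilde g:\mathbb 1\to c^\vee\otimes f^*d$ and to $\bar g:\mathbb 1\to f_*(c^\vee\otimes f^*d)\cong Mc\otimes d$. The projection isomorphism is the unit $d\to f_*f^*d$ followed by the lax monoidal structure. Associativity and unitality of that structure therefore identify $\beta(\bar g)$ with
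$$f_*(c\otimes\omega)\xrightarrow{f_*(1\otimes\tilde g)}f_*(c\otimes\omega\otimes c^\vee\otimes f^*d)\xrightarrow{\rm ev}f_*(f^*d\otimes\omega)\xrightarrow{\tau_d}d.$$
By the triangle identity for $c$ and $c^\vee$, this is $w_{c,d}(g)$. ∎

By (3), Theorem A(2) follows from the next statement.

**Proposition 3.** *If $x$ is tame, then $w_{x,d}$ is bijective for all $d$.*

*Proof.* By a *telescope* we mean the homotopy colimit $z$ of a sequence of small maps $c_0\to c_1\to\cdots$. Then $h_z=\operatorname{colim}_n\mathcal D(Mc_n,-)$. Each transition map factors through a functor corepresented by a compact object, so $z$ is tame.

We claim that telescopes generate the tame objects. They form a set up to isomorphism; let $\mathcal T$ be the localizing subcategory they generate. For tame $x$, (F2) gives a triangle $x'\to x\to x''\to\Sigma x'$ with $x'\in\mathcal T$ and $x''\in\mathcal T^\perp$. The object $x''$ is tame. Iterating condition 3 of Lemma 1 shows that every map from a compact object to $x''$ factors through a telescope, and so vanishes. Thus $x''=0$, proving the claim.

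Let $C_d=\operatorname{cone}(\psi_d^{\rm ad})$. For compact $c$ there is a natural exact sequence
$$0\to\operatorname{coker}w_{c,d}\to\mathcal C(c,C_d)\to\ker w_{\Sigma^{-1}c,d}\to0.$$
By Lemma 2, a small map induces zero on both outer terms, because $\beta_{t,d}$ is bijective for compact $t$. A composite of two small maps therefore induces zero on the middle term.

The Milnor sequence now gives $\mathcal C(\Sigma^nz,C_d)=0$ for every telescope $z$ and every $n$. By the claim, the same holds for every tame object. ∎

## 3. The converses

### 3.1. Proof of A(3)

We know that (G) ⇒ (W) ⇒ (L). Let $\mathcal B=e\otimes\mathcal C$ be smashing and satisfy (L), and let $L:\mathcal B\to\mathcal D$ be the left adjoint. By (3), it suffices to show that every $x\in\mathcal B$ is tame.

For $z\in\mathcal B$, the canonical map $L(z\otimes f^*d)\to Lz\otimes d$ is invertible for rigid $d$, by adjunction. Both sides are exact and preserve coproducts in $d$, so it is always invertible. Hence
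$$\mathcal D(d,f_*(z^\vee))\cong\mathcal C(z\otimes f^*d,\mathbb 1)\cong\mathcal D(Lz\otimes d,\mathbb 1).$$
Thus $f_*(z^\vee)\cong(Lz)^\vee$, naturally in $z\in\mathcal B$.

Let $c\to x\cong e\otimes x$ be a map with $c$ compact. Applying (F1) twice factors it as
$$c\to z_1\to c_1\to z_2\to c_2\to x,\qquad z_i=e\otimes c_i,$$
with $c_1,c_2$ compact. Let $g:z_1\to z_2$ be the middle composite.

By (F1), the map $c_1\to z_2\to f^*Lz_2$ factors through $f^*t$ for some $t\to Lz_2$ with $t$ compact. By adjunction, $Lg$ factors through $t$. So $f_*(g^\vee)\cong(Lg)^\vee$ is compact, and $c\to c_2$ is small. Thus $x$ is tame.

Smashing ideals form a set, and the localizing ideal generated by any family of them is smashing [BKS]. Let $\mathcal S_f$ be generated by those contained in $\mathcal W_f$. The remaining assertions follow from the translations of (a)–(d) in §1. ∎

### 3.2. Proof of A(4)

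A map is *phantom* if its composite with every map from a compact object vanishes. By (F1), exact coproduct-preserving functors preserve phantom maps. Countability is used through the following theorem [N2].

**(F3)** Suppose the compact objects form an essentially countable category. Then every $x$ lies in a triangle $P_1\to P_0\to x\to\Sigma P_1$ whose last map is phantom and in which $P_0,P_1$ are coproducts of compact objects. Any composite of two phantom maps is zero.

If $P_1$ is initially only a retract of such a coproduct, the Eilenberg swindle gives the form stated.

The next lemma is in the spirit of Chase's lemma on maps from products to sums.

**Lemma 4.** *Let $H_i$ and $H$ be additive functors $\mathcal D\to\mathrm{Ab}$, with $H$ preserving coproducts. Every natural transformation $\theta:\prod_iH_i\to H$ factors through the projection to a finite subproduct.*

*Proof.* Let $\theta_i$ be the restriction of $\theta$ to $H_i$. Choose any objects $d_i$ and elements $a_i\in H_i(d_i)$. Their images form an element $a\in\prod_iH_i(\coprod_jd_j)$. By naturality for the projections, the $j$-th component of $\theta(a)\in\bigoplus_jH(d_j)$ is $\theta_j(a_j)$.

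So almost all $\theta_j(a_j)$ vanish, whatever the choices. Hence almost all $\theta_j$ vanish. Taking all $d_i$ equal and using naturality for the codiagonal gives $\theta((a_i))=\sum_i\theta_i(a_i)$. ∎

Let $x$ lie in a localizing ideal satisfying (W). By (3), it suffices to prove that $x$ is tame. Write $F_a=\mathcal C(a,f^*-)$. Choose triangles as in (F3):
$$P_1\xrightarrow{\delta}P_0\xrightarrow{\pi}x\to\Sigma P_1,\qquad Q_1\to Q_0\to Tx\to\Sigma Q_1.$$

**Step 1: a split exact sequence.** The map $Tx\to\Sigma TP_1$ is phantom. Hence $\mathrm{id}_{Tx}$ extends to a morphism of triangles with components $q_i:Q_i\to TP_i$. The maps $q_i^*w_{P_i}$ and $w_x$, with their shifts, form a map of long exact sequences in which every third map is invertible. Its Mayer–Vietoris sequence contains
$$\mathcal D(\Sigma Q_1,-)\xrightarrow{\partial}F_{P_0}\xrightarrow{\iota}F_{P_1}\oplus\mathcal D(Q_0,-)\to\mathcal D(Q_1,-)\xrightarrow{\partial}F_{\Sigma^{-1}P_0},$$
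where $\iota=(\delta^*,q_0^*w_{P_0})$.

Put $\eta=w_{x,Tx}^{-1}(\mathrm{id})$. An element in the image of the first $\partial$ has the form $f^*(g)\eta\pi$ with $g:Tx\to d$ phantom. This is a phantom map out of $P_0$, so it is zero. The second $\partial$ vanishes by the same argument for $\Sigma^{-1}x$.

We obtain a short exact sequence of functors ending in $\mathcal D(Q_1,-)$. It splits by Yoneda's lemma. Thus $\iota$ has a natural retraction $r$.

**Step 2: a finite factorization.** Let $c\to x$ be a map with $c$ compact, and lift it to $u:c\to P_0$. Apply Lemma 4 to $u^*r$, whose target $F_c$ preserves coproducts. We get finite subcoproducts $S\subseteq P_1$ and $t\subseteq Q_0$, and natural transformations $\rho_1:F_S\to F_c$ and $\rho_2:\mathcal D(t,-)\to F_c$, such that
$$u^*=\rho_1\circ(\delta|_S)^*+\rho_2\circ(q_0|_t)^*\circ w_{P_0}.\tag{4}$$

Choose a finite subcoproduct $P\subseteq P_0$ such that $u$ and $\delta|_S$ factor through $P$, and $q_0|_t$ factors through $TP$. Since $F_{P_0}\to F_P$ is onto, (4) also holds on $F_P$.

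Put $c'=\operatorname{cone}(S\to P)$. The map $\pi|_P$ extends over $c'$, so the given map $c\to x$ factors through $\phi:c\to P\to c'$. The first term of (4) vanishes on $F_{c'}$. Therefore
$$\phi^*=\rho_2\circ v^*\circ w_{c'}:F_{c'}\to F_c$$
for a map $v:t\to Tc'\cong(Mc')^\vee$.

**Step 3: smallness.** By Lemma 2, $v^*w_{c'}$ is induced by the transpose $Mc'\to t^\vee$ of $v$. By Yoneda's lemma, $\rho_2$ is induced by a map $t^\vee\to Mc$. So $M\phi$ and the compact map $Mc'\to t^\vee\to Mc$ induce the same map on $\mathcal D(\mathbb 1,-\otimes d)$ for all $d$. Their difference is therefore phantom.

Repeat Step 2 for $c'\to x$, obtaining $\phi':c'\to c''$. Both $M\phi$ and $M\phi'$ are sums of a compact map and a phantom map. By (F3), their composite is compact. Thus $\phi'\phi$ is small and $x$ is tame. ∎

## 4. Schemes: proof of Theorem B

All functors are derived, and $f^!$ still denotes the right adjoint of $f_*$. The set $U_f$ is open by [S, Lemma 7.10]. We use two theorems.

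- On a noetherian scheme, localizing ideals of $D_{qc}$ correspond bijectively to subsets $V$, via $V\mapsto\{x:\operatorname{supp}x\subseteq V\}$ ([N1] in the affine case, [St] in general).
- If $g$ is a proper morphism of noetherian schemes and $u$ is the inclusion of $U_g$, then $u^*g^!$ preserves coproducts. This is Neeman's theorem [N4, Thm 1.7], with trivial base change.

By Nagata's theorem, write $f=\bar fj$ with $j:X\to\bar X$ an open immersion and $\bar f$ proper. Given Theorem A and the classification of ideals, it suffices to prove the two statements below.

### 4.1. If $\xi\in V_f$, then $k(\xi)\in\mathcal W_f$

The closure of $\xi$ in $X$ is proper over $Y$, hence closed in $\bar X$. Choose a perfect complex $c$ on $\bar X$ with this support. For $E\in D_{qc}(\bar X)$ we have $c\otimes E\cong j_*j^*(c\otimes E)$. Also $j^!j_*\cong\mathrm{id}$, because $j_*$ is fully faithful. Since $c$ is rigid,
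$$j^*c\otimes j^!E\cong j^!(c\otimes E)\cong j^*c\otimes j^*E$$
naturally in $E$. Therefore
$$k(\xi)\otimes j^*c\otimes f^!(-)\cong k(\xi)\otimes j^*c\otimes j^*\bar f^!(-).$$
The right side preserves coproducts by Neeman's theorem, since $\xi\in U_{\bar f}$. So $\mathcal W_f$ contains $k(\xi)\otimes j^*c$, whose support is $\{\xi\}$. Hence it contains $k(\xi)$. ∎

### 4.2. If $k(\xi)$ lies in an ideal satisfying (L), then $\xi\in V_f$

Let $\mathcal L_f$ consist of those $x$ for which $\operatorname{Hom}(x\otimes y,f^*-)$ preserves products for every $y$. It is a localizing ideal, and $k(\xi)\in\mathcal L_f$.

**A base change.** Let $\bar Z$ be the reduced closure of $\xi$ in $\bar X$, and let $b\in\bar Z$ be arbitrary. Embed an affine neighbourhood of $b$ in $\bar Z$ as a closed subscheme of an affine space over an affine open of $Y$. Let $(A,\mathfrak m)$ be the local ring of that affine space at $b$. Then $\mathcal O_{\bar Z,b}=A/\mathfrak p$ for a prime $\mathfrak p$.

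The map $g:Y'=\operatorname{Spec}A\to Y$ is flat and quasi-affine. Put $X'=X\times_YY'$, with projections $h:X'\to X$ and $f':X'\to Y'$. Flat base change gives
$$\operatorname{Hom}(h^*x\otimes h^*y,f'^*d)\cong\operatorname{Hom}(x\otimes y,f^*g_*d).$$
The functor $g_*$ preserves products. The objects $h^*y$ generate $D_{qc}(X')$, because $h_*$ is conservative. Hence $h^*k(\xi)\in\mathcal L_{f'}$.

The graph map $\operatorname{Spec}A/\mathfrak p\to\bar X\times_YY'$ is a closed immersion, since $\bar f$ is separated. Let $Z'$ be its intersection with $X'$. Then $Z'$ is closed in $X'$, and $f'$ identifies it with an open subset of $\operatorname{Spec}A/\mathfrak p$. That subset contains $\mathfrak m$ exactly when $b\in X$. The generic point $\xi'$ of $Z'$ lies over both $\xi$ and $\mathfrak p$.

Choose a perfect complex $P$ on $X'$ with support $Z'$, and put $C=f'_*P$. The only point of $Z'$ over $\operatorname{Spec}A_{\mathfrak p}$ is $\xi'$, so $C_{\mathfrak p}\cong P_{\xi'}\ne0$. For the same reason, $P^\vee\otimes f'^*A_{\mathfrak p}$ has support $\{\xi'\}$. Since $\xi'\in\operatorname{supp}h^*k(\xi)$, this object lies in $\mathcal L_{f'}$. Consequently
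$$F(d)=\operatorname{Hom}(P^\vee\otimes f'^*A_{\mathfrak p},f'^*d)\cong\operatorname{Hom}_{D(A)}(A_{\mathfrak p},C\otimes d)$$
preserves products.

**Properness.** By Brown representability for the dual [N3], $F\cong\operatorname{Hom}(D,-)$ for some $D\in D(A)$. We have $D\ne0$, since $F(\Sigma^nA_{\mathfrak p})=H^n(C_{\mathfrak p})$.

Let $I$ be the injective hull of $A/\mathfrak m$. It is an injective cogenerator, so $F(\Sigma^nI)\ne0$ for some $n$. Thus
$$0\ne C\otimes I\cong f'_*(P\otimes f'^*I).$$
But $f'^*I$ vanishes away from the closed fibre. So $Z'$ meets that fibre, and $b\in X$. As $b$ was arbitrary, $\bar Z\subseteq X$. The closure of $\xi$ in $X$ is therefore proper over $Y$.

**Finite flat dimension.** On $D(A_{\mathfrak p})$, the functor $F$ is $H^0(C_{\mathfrak p}\otimes-)$. It preserves products and coproducts, so it is corepresented by a compact object $t$. The universal element gives an isomorphism $t^\vee\to C_{\mathfrak p}$. Hence $P_{\xi'}$ is perfect over $A_{\mathfrak p}$.

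Put $R=\mathcal O_{Y,f(\xi)}$, with residue field $k$, and put $B=\mathcal O_{X',\xi'}$. Let $\mathrm{Kos}$ be the Koszul complex on generators of the maximal ideal of $B$. By the Hopkins–Neeman theorem [N1], it lies in the thick subcategory generated by $P_{\xi'}$. So it is perfect over $A_{\mathfrak p}$. Since $A_{\mathfrak p}$ is flat over $R$, the complex $\mathrm{Kos}\otimes_R^Lk$ has bounded homology.

The complex $E=B\otimes_R^Lk$ has finitely generated homology modules over $B$. For $s\in B$, the module $H_i(E)/sH_i(E)$ embeds in $H_i(\operatorname{cone}(s:E\to E))$. By induction and Nakayama's lemma, $H_i(E)\ne0$ implies $H_i(\mathrm{Kos}\otimes_BE)\ne0$. Thus $\operatorname{Tor}_i^R(B,k)=0$ for $i\gg0$.

The ring $B$ is faithfully flat over $\mathcal O_{X,\xi}$, so $\operatorname{Tor}_i^R(\mathcal O_{X,\xi},k)=0$ for $i\gg0$. For a local homomorphism of noetherian local rings, this is equivalent to finite flat dimension [AF, §5]. Hence $\xi\in U_f$, and Theorem B is proved. ∎

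### 4.3. Both enlargements can be strict

**Example 5.** Let $f$ correspond to $k[[t^2,t^3]]\subset k[[t]]$. The larger ring has depth one and is not free over the smaller one. By the Auslander–Buchsbaum formula it has infinite flat dimension. So $V_f$ consists of the generic point. Smashing ideals over a noetherian ring are generated by compact objects [N1], and hence
$$\operatorname{Loc}(\mathcal A_f)=\mathcal S_f=0,\qquad\mathcal W_f\simeq D(k((t))).$$

**Example 6.** This uses Keller's construction of smashing ideals [Ke]. Let $(V,\mathfrak m,k)$ be a valuation ring with value group $\mathbb Q$. Then $\mathfrak m$ is flat and $\mathfrak m\otimes k=0$. Let $f^*$ be extension of scalars to the trivial square-zero extension $B=V\oplus k$.

The idempotent $e=f^*\mathfrak m$ generates a nonzero smashing ideal, and
$$f_*(e\otimes f^!d)\cong\mathfrak m\otimes\operatorname{RHom}_V(V\oplus k,d)\cong\mathfrak m\otimes d.$$
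Since $f_*$ is conservative and preserves coproducts, $e\in\mathcal W_f$.

By Thomason's classification, every nonzero thick ideal of perfect $B$-complexes contains $\operatorname{cone}(s:B\to B)$ for $0\ne s\in\mathfrak m$. Over $V$, this cone has the summand $k$, which is not finitely presented. Therefore $\operatorname{Loc}(\mathcal A_f)=0\ne\mathcal S_f$. Here all four of Sanders' conclusions hold verbatim on a nonzero ideal, although the compactness locus is empty.

## 5. Compact Lie groups: proof of Theorem C

All subgroups are closed, and $WK=N_G(K)/K$. We use the natural tom Dieck splitting [LMS, V.11.1]
$$(\Sigma^\infty Y)^G\simeq\bigvee_{(K)}\Sigma^\infty\big(EWK_+\wedge_{WK}(S^{\operatorname{Ad}(WK)}\wedge Y^K)\big).\tag{5}$$

By the classical Wirthmüller isomorphism, induction and coinduction from $H\le G$ differ by an invertible twist, and both preserve compact objects. The projection formula then gives
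$$\operatorname{res}_H\mathcal A_\alpha\subseteq\mathcal A_{\alpha|H},\qquad G_+\wedge_H\mathcal A_{\alpha|H}\subseteq\mathcal A_\alpha.\tag{6}$$

Put $\bar G=G/N\le Q$, and let $\lambda:\mathrm{SH}(G)\to\mathrm{SH}(\bar G)$ be categorical $N$-fixed points. Then $\alpha_*=\operatorname{coind}_{\bar G}^Q\circ\lambda$.

### 5.1. Necessity of (1)

By (6), it suffices to treat $H=G$. So let $X\in\mathcal A_\alpha$ with $H_*(\Phi^GX;\mathbb F_p)\ne0$. We must show that $N\subseteq R_p(G)$. Replacing $X$ by $S^V\wedge(X\vee\Sigma X)$ for a suitable representation $V$, we may assume $X=\Sigma^\infty Y$ for a finite based $G$-CW complex $Y$.

The $\bar G$-spectrum $t=\operatorname{res}^Q_{\bar G}\alpha_*X$ is compact. Let $\epsilon:t\to\lambda X$ be the counit. Every map to $\lambda X$ from an object restricted from $Q$ factors through $\epsilon$. Applying this to the counit $\operatorname{triv}(X^G)\to\lambda X$ shows that
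$$\epsilon^{\bar G}:t^{\bar G}\to X^G\quad\text{is a split epimorphism.}\tag{7}$$

**Step 1: reduction to $G=O^p(G)$.** We have $\Phi^{\bar G}\lambda X\simeq(\tilde E\wedge X)^G$, where $\tilde E^K\simeq S^0$ if $KN=G$ and $\tilde E^K\simeq *$ otherwise. So $X^G\to\Phi^{\bar G}\lambda X$ is the projection of (5) onto the summands with $KN=G$. Its composite with (7) is a split epimorphism factoring through the finite spectrum $\Phi^{\bar G}t$. Hence each of these summands is finite.

Let $K\trianglelefteq G$ have index $p$. Its summand is $\Sigma^\infty(EC_{p+}\wedge_{C_p}Y^K)$. Since $Y^K/Y^G$ is a finite free $C_p$-complex, this summand has the mod $p$ homology of $BC_{p+}\wedge Y^G$ in high degrees. That homology is unbounded. Thus $KN\ne G$, which means $N\subseteq K$.

By Smith theory, $\tilde H_*(Y^K;\mathbb F_p)\ne0$. Moreover $R_p(K)=R_p(G)$. By (6) we may replace $G$ by $K$. After finitely many such steps, $G=O^p(G)$.

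**Step 2: supplements of $Z=Z_G$.** Suppose that $FZ=G$ but $N\not\subseteq F$. For a prime $\ell$, let $Z[\ell]$ be the $\ell$-torsion subgroup of the torus $Z$. It is finite and normal in $G$. Put $K_\ell=F\cdot Z[\ell]$. These subgroups have three properties.

- *At most one $K_\ell$ contains $N$.* Let $\ell\ne\ell'$, and suppose $az=a'z'$ with $a,a'\in F$, $z\in Z[\ell]$ and $z'\in Z[\ell']$. Then $z'z^{-1}\in F$, so $z\in F$ by coprimality. Thus $K_\ell\cap K_{\ell'}=F$.
- *A proper subgroup $J$ contains conjugates of $K_\ell$ for only finitely many $\ell$.* Otherwise $JZ=G$ and $J\supseteq Z[\ell]$ for infinitely many $\ell$. By density, $J\supseteq Z$, so $J=G$.
- *$WK_\ell$ is abelian.* Since $K_\ell Z=G$, it is a quotient of $N_G(K_\ell)\cap Z$.

Let $\mathcal F$ be the family of subgroups not containing $N$. In the cofibre sequence
$$\lambda(E\mathcal F_+\wedge X)\to\lambda X\to\Phi^NX\simeq\Sigma^\infty Y^N,$$
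the second map has a section induced by $Y^N\subseteq Y$. So the first map has a retraction $r$. By (7), $r\epsilon$ is surjective on $\pi_*^{\bar G}$.

Since $t$ is compact, $r\epsilon$ factors through $\lambda(E_+\wedge X)$ for a finite subcomplex $E\subseteq E\mathcal F$. Therefore
$$\pi_*^G(E_+\wedge X)\to\pi_*^G(E\mathcal F_+\wedge X)\quad\text{is surjective.}\tag{8}$$

Take $K=K_\ell$ with $\ell$ large. The first two properties give $K\in\mathcal F$, $E^K=\varnothing$ and $Y^K=Y^G$. The $K$-summand of (5) for $E_+\wedge Y$ is thus zero. By the third property, the $K$-summand for $E\mathcal F_+\wedge Y$ is
$$\Sigma^{\dim WK}\Sigma^\infty(BWK_+\wedge Y^G)\ne0.$$
This contradicts (8). Hence $N\subseteq R_p(G)$. ∎

### 5.2. Sufficiency of (1)

**Lemma 7.** *There is a compact $G$-spectrum $U_G$ such that $\Phi^GU_G$ is a nonzero wedge of spheres, and $H_*(\Phi^KU_G;\mathbb F_p)\ne0$ implies $K\supseteq R_p(G)$.*

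*Proof.* We use two results of tom Dieck [tD, Ch. 5], concerning the space of closed subgroups with the Hausdorff topology.

- A compact connected semisimple group is not a limit of proper subgroups.
- Let $\chi$ be a continuous, conjugation-invariant, $\{0,1\}$-valued function on this space, with $\chi(K)=\chi(K')$ whenever $K\trianglelefteq K'$ has abelian quotient. Then $\chi$ is the fixed-point degree function of an idempotent of the Burnside ring. This follows from his description of that ring by congruences.

The group $G'=G/Z_G$ has semisimple, hence perfect, identity component $G'_0$. So there is an idempotent $e\in\pi_0^{G'}\mathbb S$ whose degree at $K$ is $1$ if $K\supseteq G'_0$, and $0$ otherwise.

Put $\pi=\pi_0G$. Let $\gamma_1,\dots,\gamma_r$ additively generate the kernel of the degree map $\deg_\pi:A(\pi)\to\mathbb Z$ on the Burnside ring of $\pi$. Inflating to $G$, set
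$$U_G=e\mathbb S\wedge\operatorname{cone}(\gamma_1)\wedge\dots\wedge\operatorname{cone}(\gamma_r).$$
Then $\Phi^GU_G\simeq(S^0\vee S^1)^{\wedge r}$.

Suppose $H_*(\Phi^KU_G;\mathbb F_p)\ne0$, and let $\bar K$ be the image of $K$ in $\pi$. Then $KZ_G\supseteq G_0$, and $\deg_{\bar K}\equiv\deg_\pi\pmod p$ on $A(\pi)$. By Dress's theorem [D], this congruence implies $O^p(\bar K)=O^p(\pi)$. Thus $KZ_G\supseteq O^p(G)$, so $(K\cap O^p(G))Z_G=O^p(G)$. Hence $K\supseteq R_p(G)$. ∎

Let $E$ be a finite spectrum such that $N\subseteq R_p(G)$ whenever $H_*(E;\mathbb F_p)\ne0$. By Lemma 7 and the Künneth formula, $\Phi^K(U_G\wedge E)=0$ unless $K\supseteq N$. Hence $\lambda(U_G\wedge E\wedge y)\simeq\Phi^N(U_G\wedge E\wedge y)$, which is compact for every compact $y$. Therefore
$$U_G\wedge E\in\mathcal A_\alpha.\tag{9}$$

Now let $H\le G$ satisfy $N\cap H\subseteq R_p(H)$. Take $E=\mathbb S/p$, or $E=\mathbb S$ if the inclusion holds for all primes. By (9) for $\alpha|H$ and by (6), the spectrum $G_+\wedge_H(U_H\wedge E)$ lies in $\mathcal A_\alpha$. Its geometric $H$-fixed points are
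$$WH_+\wedge\Phi^HU_H\wedge E,$$
which has $E$ as a retract. So $Z_\alpha$ contains $\mathcal P(H,p,n)$ for $2\le n\le\infty$. When $E=\mathbb S$, it also contains $\mathcal P(H,1)$.

By Barthel, Greenlees and Hausmann [BGH], every prime of $\mathrm{SH}(G)^c$ is one of the $\mathcal P(H,p,n)$ or $\mathcal P(H,1)$. Together with §5.1, this gives the stated description of $Z_\alpha$. If $X$ satisfies (1), its support is therefore contained in $Z_\alpha$. Balmer's classification of thick ideals [B] gives $X\in\mathcal A_\alpha$. This proves Theorem C. ∎
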